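# Orbits and Closure of Earthquake Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anan'in and Bento Gonçalves proved that the group generated by simple earthquakes acts transitively on the hyperelliptic Teichmüller space. We show that this group is $k$-transitive for every $k$ and is $C^\infty$-dense in the group of all Weil–Petersson symplectomorphisms. This follows from a study of the twist flows along an arbitrary family of simple closed geodesics on a closed orientable hyperbolic surface or orbifold. These flows have finitely many orbits if and only if the family fills. Whenever they act transitively, they generate a dense group of symplectomorphisms. Two geodesics suffice for this, and one of them can be prescribed.

## 1. Introduction

This article is about what can be done to a hyperbolic surface, or to several surfaces at once, by twisting along a prescribed set of geodesics.

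Let $H_n$, $n\ge5$, be the group with generators $r_1,\dots,r_n$ and relations $r_i^2=r_n\cdots r_1=1$. A faithful discrete representation of $H_n$ in $\mathrm{PSL}_2\mathbb R$ sends $r_i$ to the reflection in a point $q_i$ of the Poincaré disc. The *simple earthquake* $E_i(t)$ slides $q_{i-1}$ and $q_i$ along the geodesic through them by $t$ times their distance. By [ABG, Theorem 4.5], the group $\mathcal E_n$ generated by the $E_i(t)$ is transitive on each of the two components $\mathcal R^\pm H_n$ of the space of such representations. Hence it is transitive on the Teichmüller spaces $\mathcal H_n^\pm$ of their conjugacy classes. A footnote in [ABG] credits Kontsevich with the remark that the resulting transformation group is not finite-dimensional.

Simple earthquakes were later used by Franco [Fra] to characterize the faithful discrete representations of $H_n$. On a closed surface, the transitivity of the twists along *all* simple closed geodesics follows from Wolpert's work [Wol1]. On other character varieties, transitivity of twist flows is a tool for proving ergodicity [GXi], [FMa], [MWo], and twists along filling families have been studied for $\mathrm{SU}(2)$ in [Saa]. We know of no earlier description of the orbits of a general family on Teichmüller space, nor of the closure of the group it generates.

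Let $\mathcal T$ be the Teichmüller space of a cocompact Fuchsian group, and let $\mathcal E(\mathcal C)$ be generated by the twist flows along a family $\mathcal C$ of simple closed geodesics. As in [ABG], the speed of a twist is proportional to the length of the geodesic.

First, we show that $\mathcal E(\mathcal C)$ has finitely many orbits exactly when $\mathcal C$ fills. The orbits are then symplectic, one is open and dense, and exactly one is closed (Theorem 3.6).

Next, we show that a filling family has an open dense orbit in $\mathcal T^k$ for every $k$ (Theorem 4.4). Our main result is that **if $\mathcal E(\mathcal C)$ is transitive, then it is $k$-transitive for all $k$ and dense in the group of all symplectomorphisms of $\mathcal T$** (Theorem 4.5). The closure could not be larger, since twists are symplectic.

Finally, we prove that any given geodesic, together with a generic second one, generates such a dense group (Theorem 5.1). One geodesic never does. We also show that $\mathcal E_n$ can move any finite list of pairwise nonconjugate representations in $\mathcal R^\pm H_n$ to any other such list of the same length (Theorem 5.2). We do not obtain a purely topological test for transitivity; see Remark 5.4.

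The passage from a dense Lie algebra to a dense group is the scheme of Andersén and Lempert [ALe]; see [BTu] and [HKu] for Hamiltonian versions. The minima of length functions used throughout are Kerckhoff's [Ker1]. The new ingredients are the factorization argument of Lemma 3.2 and Proposition 4.3, which says that a certain closed Lie algebra of functions is also closed under multiplication.

## 2. Preliminaries

Let $\mathcal L=\mathrm{PSL}_2\mathbb R$ act on the Poincaré disc $\mathbb D$, and let $\Gamma\le\mathcal L$ be a cocompact Fuchsian group other than a triangle group. Denote by $\mathcal T$ the component of its Teichmüller space that contains the inclusion, and put $\dim\mathcal T=2d$. The translation length of a hyperbolic $\gamma\in\Gamma$ is an analytic function $L_\gamma$ on $\mathcal T$. Spaces of smooth functions and maps carry the topology of $C^\infty$ convergence on compact sets.

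A *curve* $c$ is the $\Gamma$-orbit of the axis of a hyperbolic element, provided that distinct geodesics in this orbit are disjoint. We call these geodesics the *lines* of $c$. Their image in $\mathbb D/\Gamma$ is a simple closed geodesic or a segment joining two cone points of order $2$. Its length $\ell_c$ equals $L_\gamma$ or $L_\gamma/2$ respectively, where $\gamma$ generates the translations along a line. Curves correspond to the essential simple closed curves on $\mathbb D/\Gamma$ punctured at the cone points. Mapping classes and measured laminations refer to this punctured surface.

A family $\mathcal C$ of curves *fills* if every curve crosses some member of $\mathcal C$. A *pants decomposition* is a maximal family of pairwise noncrossing curves; it has $d$ members.

The Fenchel–Nielsen twist $T_c^t:\mathcal T\to\mathcal T$ shears to the left by $t$ along each line of $c$. Put
$$E_c(t)X:=T_c^{\,t\ell_c(X)}X .$$
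Then $E_c(4)$ is a nontrivial power of the Dehn twist about $c$. The *earthquake group* $\mathcal E=\mathcal E(\mathcal C)$ is generated by the $E_c(t)$ with $c\in\mathcal C$, $t\in\mathbb R$. The group $\mathcal U$ generated by the corresponding $T_c^t$ has the same orbits in $\mathcal T$. For $\Gamma=H_n$, the simple earthquake $E_i(t)$ is $E_c(\pm2t)$, where $c$ is the segment $q_{i-1}q_i$.

**2.1. Known facts.** We use the following results.

(1) With a suitable normalization of the Weil–Petersson form $\omega$, the flow $T_c^t$ is the Hamiltonian flow of $\ell_c$ [Wol1]. So $E_c(t)$ is that of $\ell_c^2/2$. We write $\xi_f=\{f,\cdot\}$ for the Hamiltonian field of $f$. Fenchel–Nielsen coordinates identify $(\mathcal T,\omega)$ with $(\mathbb R_{>0}\times\mathbb R)^d$ equipped with the standard form [Wol2].

(2) A positive linear combination of the lengths of a finite filling family is proper and has exactly one critical point, its minimum [Ker1].

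(3) Length extends to a continuous map $\lambda\mapsto\ell_\lambda$ from the space $\mathcal{ML}$ of measured laminations to $C^\infty(\mathcal T)$ [Ker2].

(4) A group of mapping classes under which no curve has a finite orbit contains a pseudo-Anosov element [Iva]. A curve and its image under a high power of a pseudo-Anosov element fill.

When $\Gamma$ has torsion, (1)–(3) follow by passing to a torsion-free normal subgroup of finite index, in whose Teichmüller space $\mathcal T$ is the fixed locus of a finite group. For the last assertion of (1), note that $\omega$ differs from the standard form by a closed form in the length coordinates alone. This form disappears after a change of the origins of the twist coordinates.

Suppose that the axis of a hyperbolic $\gamma\in\Gamma$ crosses a curve $c$. List in order the lines $C_k$, $k\in\mathbb Z$, of $c$ that it crosses, so that $\gamma C_k=C_{k+m}$. Let $\delta_k:=\operatorname{dist}(C_{k-1},C_k)$. Let $\tau_k$ be the signed distance along $C_k$ between the feet of its common perpendiculars with $C_{k-1}$ and with $C_{k+1}$. The twist $T_c^t$ preserves each $\delta_k$ and adds $t$ to each $\tau_k$. Carrying a frame along these segments gives
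$$2\cosh\frac{L_\gamma}2=\operatorname{tr}\prod_{k=1}^m\begin{pmatrix}\cosh\frac{\delta_k}2&\sinh\frac{\delta_k}2\\ \sinh\frac{\delta_k}2&\cosh\frac{\delta_k}2\end{pmatrix}\begin{pmatrix}e^{\tau_k/2}&0\\0&e^{-\tau_k/2}\end{pmatrix}.\tag{2.2}$$

**2.3. Lemma.** *For every hyperbolic $\gamma$ and every curve $c$, the function $2\cosh(L_\gamma/2)\circ T_c^t$ is a Laurent polynomial in $e^{t/2}$. If the axis of $\gamma$ crosses $c$, the product of its two extreme coefficients is $\prod_{k=1}^m\cosh^2(\delta_k/2)$, and*
$$\tfrac1mL_\gamma\circ T_c^t=t+h+ue^{-t}+e^{-2t}R(\cdot,e^{-t}).\tag{2.4}$$
*Here $h$ and $u>0$ are smooth on $\mathcal T$, the function $R$ is smooth on $\mathcal T\times[0,\infty)$, and $\{\ell_c,h\}=1$, $\{\ell_c,u\}=-u$.*

**Proof.** If the axis does not cross $c$, the twist preserves $L_\gamma$. Otherwise, (2.2) gives
$$2\cosh(L_\gamma/2)\circ T_c^t=e^{m(h+t)/2}\,(1+p_1e^{-t}+\dots+p_me^{-mt}),$$
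where $mh=\sum(\tau_k+2\log\cosh\frac{\delta_k}2)$, all $p_j>0$, and $p_m=e^{-\sum\tau_k}$. This proves the first two claims.

If $y=2\cosh(L/2)$, then $L-2\log y$ is an analytic function of $y^{-2}\in[0,\frac14)$ whose expansion begins with $-2y^{-2}$. So (2.4) holds with $mu=2p_1$ for $m\ge2$, and with $u=2p_1-2e^{-h}$ for $m=1$. In both cases,
$$mu=2\sum_{k=1}^m e^{-\tau_k}\tanh\tfrac{\delta_k}2\tanh\tfrac{\delta_{k+1}}2 .\qquad\blacksquare$$

**2.5. Remark.** Finitely many functions $\cosh(L_\gamma/2)$ embed $\mathcal T$ in a Euclidean space as a Nash (that is, analytic and semialgebraic) submanifold. The $e^{\delta_k}$ and $e^{\tau_k}$ are Nash functions. By (2.2), the maps $(z,X)\mapsto T_c^{\log z}X$ are Nash. So are the fields $\xi_{\ell_c}$ and their iterated brackets.

Hence the set where a family of linear combinations of such brackets has rank at most $r$ is a common zero set of Nash functions. It is semialgebraic, because the ring of Nash functions is noetherian [BCR, §8.7].

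We also use the Nagano–Sussmann orbit theorem [ASa, Chapter 5]. It says that the orbits of a group generated by analytic flows are connected immersed submanifolds, whose tangent spaces are spanned by the generating fields and their iterated brackets.

## 3. Orbits of a Filling Family

If $\mathcal C$ does not fill, then the length of some curve is a nonconstant $\mathcal E$-invariant analytic function. So there are infinitely many orbits, and none is open.

From now until the end of Section 4, assume that $\mathcal C$ fills. Adding to $\mathcal C$ its images under the group generated by the $E_c(4)$, $c\in\mathcal C$, does not change $\mathcal E$. By 2.1 (4), we can therefore assume that $\mathcal C$ contains a filling pair $a,b$. Fix a positive linear combination $H$ of $\ell_a$ and $\ell_b$, and let $X_*$ be its minimum point.

Let $\mathfrak g$ be the Lie algebra generated by the $\ell_c$, $c\in\mathcal C$, under the Poisson bracket. The tangent space to the orbit at $X$ is $D_X:=\{\xi_f(X)\mid f\in\mathfrak g\}$.

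Call $X$ and $X'$ *equivalent* if $f(X)=f(X')$ for all $f\in\mathfrak g$. By analyticity in the twist parameters, this means that $\ell_c(gX)=\ell_c(gX')$ for all $c\in\mathcal C$ and $g\in\mathcal U$. Both $\mathcal U$ and $\mathcal E$ preserve the equivalence.

**3.1. Definition.** Let $P$ be a nonempty connected subset of an equivalence class. A function $f$ on $\mathcal T$ is *rigid* if $f\circ g$ is constant on $P$ for every $g\in\mathcal U$. A smooth function $f>0$ is *almost rigid* if $(f\circ T_c^t)/f$ is rigid for all $c\in\mathcal C$ and $t\in\mathbb R$.

The $\ell_c$, $c\in\mathcal C$, are rigid. If $f$ is almost rigid, then $(f\circ g)/f$ is rigid for all $g\in\mathcal U$, being a telescoping product of rigid functions.

**3.2. Lemma.** *If every almost rigid function is constant on $P$, then $P$ is a point.*

**Proof.** The hypothesis implies that almost rigid functions are rigid. We first prove the following claim.

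**(3.3)** *If $L_\gamma$ is rigid and $c\in\mathcal C$, then the distance $\delta_k$ between any two lines of $c$ consecutively crossed by the axis of $\gamma$ is rigid.*

The coefficients of the Laurent polynomial in Lemma 2.3 are rigid, so $\prod\cosh^2(\delta_k/2)$ is rigid. Let $\alpha_k$ generate the translations in $\Gamma$ along $C_k$, all directed to the same side of the axis of $\gamma$. Their common translation length $L$ is rigid, and
$$\beta_k:=\cosh(L_{\alpha_{k-1}\alpha_k}/2)-1=2\sinh^2(L/2)\cosh^2(\delta_k/2).$$
Thus $\beta_1\cdots\beta_m$ is rigid.

Fix $c'\in\mathcal C$ and $g\in\mathcal U$. For $X\in P$, the ratio $\beta_k(T_{c'}^tgX)/\beta_k(gX)$ is a Laurent polynomial in $z=e^{t/2}$ with value $1$ at $z=1$. The product of these $m$ polynomials does not depend on $X\in P$. A nonzero Laurent polynomial has only countably many divisors with value $1$ at $z=1$. So, for fixed $t$, the ratio is a continuous function on the connected set $P$ with countably many values, and is constant. Hence $\beta_k$ is almost rigid, and therefore rigid. This proves (3.3).

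The lines of $a$ and $b$ cut $\mathbb D$ into compact convex polygons. Let the sides of one of them lie successively on $B_1,A_1,\dots,B_s,A_s$, where the $A_i$ are lines of $a$, the $B_i$ are lines of $b$, and the indices are modulo $s$. By (3.3), $\operatorname{dist}(B_i,B_{i+1})$ and $\operatorname{dist}(A_{i-1},A_i)$ are rigid.

Suppose that $s\ge3$. Choose generators $\alpha,\alpha'$ of the translations along $A_{i-1},A_i$ so that $B_{i-1}$ separates the attractor of $\alpha$ from the polygon, and $B_{i+1}$ separates the attractor of $\alpha'$ from it. For large $N$, the element $\gamma=\alpha^N\alpha'^{-N}$ is hyperbolic, with fixed points close to these two attractors. So its axis crosses $B_{i-1}$ and $B_{i+1}$. It crosses them consecutively, since both bound the same convex component of the complement of $b$. The length $L_\gamma$ is a function of $\ell_a$ and $\operatorname{dist}(A_{i-1},A_i)$, so it is rigid. By (3.3), $\operatorname{dist}(B_{i-1},B_{i+1})$ is rigid.

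Now replace each arc of $a$ between consecutive lines of $b$ by the common perpendicular of these lines. The perpendiculars cut the complement of $b$ into right-angled polygons, one for each of the above polygons with $s\ge3$. The side lying on $B_i$ is also a side of the right-angled hexagon determined by $B_{i-1},B_i,B_{i+1}$. Its length is therefore a function of the three distances between these lines. So all side lengths are rigid.

Consequently, any $X,X'\in P$ induce the same marked hyperbolic structure on the complement of $b$. That is, $X'=T_b^\sigma X$ for some $\sigma$. The function $t\mapsto\ell_a(T_b^tX)$ is then invariant under translation by $\sigma$, and it tends to infinity by (2.4). Hence $\sigma=0$. $\blacksquare$

**3.4. Lemma.** *Every nonempty closed $\mathcal U$-invariant set $Z\subset\mathcal T$ contains $X_*$.*

**Proof.** The set $Z_0$ of minimum points of $H|_Z$ is compact and nonempty. Let $P$ be the trajectory of $\xi_H$ through a point of $Z_0$. It is defined for all times because $H$ is proper. It stays in one orbit and in one level of $H$, so $P\subset Z_0$.

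At each $X\in Z_0$, the differential $dH$ vanishes on $D_X$. Hence $\{H,f\}=0$ on $P$ for all $f\in\mathfrak g$, and $P$ lies in an equivalence class.

Let $f$ be almost rigid. Differentiating at $t=0$ in Definition 3.1, we see that $\{\ell_a,\log f\}$ and $\{\ell_b,\log f\}$ are constant on $P$. So $\log f$ is an affine function of time along $P$. It is bounded on the compact set $Z_0$, hence constant on $P$. By Lemma 3.2, $P$ is a point. This point is critical for $H$, so it is $X_*$. $\blacksquare$

**3.5. Proposition.** *Every nonempty connected subset $P$ of an equivalence class is a point.*

**Proof.** Take $X,X'\in P$. By Lemma 3.4, $g_jX\to X_*$ for some $g_j\in\mathcal U$. Since $H(g_jX')=H(g_jX)\to\min H$, also $g_jX'\to X_*$. For an almost rigid $f$,
$$f(X')/f(X)=f(g_jX')/f(g_jX)\longrightarrow1 .$$
So Lemma 3.2 applies. $\blacksquare$

**3.6. Theorem.** *The earthquake group of a filling family has finitely many orbits in $\mathcal T$. They are semialgebraic symplectic submanifolds. Exactly one is open, and it is dense. Exactly one is closed, namely that of $X_*$.*

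**Proof.** Let $Q$ be a connected immersed submanifold of $\mathcal T$. Take a point of $Q$ at which the rank of the family $df|_Q$, $f\in\mathfrak g$, is maximal. This rank equals $\dim Q$. Otherwise, the constant rank theorem would give a connected submanifold of positive dimension on which all $f\in\mathfrak g$ are constant, contrary to Proposition 3.5.

The set $Z_r:=\{X\mid\dim D_X=r\}$ is invariant, and it is semialgebraic by Remark 2.5. Applying the preceding observation to its strata, we get $\dim Z_r\le r$. Outside a semialgebraic subset of dimension less than $r$, the set $Z_r$ is therefore an $r$-dimensional submanifold. Every orbit in $Z_r$ has dimension $r$, so it meets this regular part. By invariance, the whole of $Z_r$ is a submanifold, and the orbits are open in it. Thus the orbits are the connected components of the sets $Z_r$, and they are finite in number.

Now let $Q$ be an orbit. At some point, the forms $df|_Q=\pm\omega(\xi_f,\cdot)|_Q$ span the cotangent space of $Q$, and the $\xi_f$ are tangent to $Q$. So $\omega|_Q$ is nondegenerate at this point, and hence everywhere on the orbit.

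In particular, the nonopen orbits have codimension at least $2$. Their complement $Z_{2d}$ is therefore dense and connected, so it is a single orbit. Finally, the orbits of least dimension are closed, and every closed orbit contains $X_*$ by Lemma 3.4. $\blacksquare$

**3.7. Corollary.** *If a filling family contains a pants decomposition, its earthquake group is transitive.*

**Proof.** Each $D_X$ is symplectic and contains $d$ independent, pairwise $\omega$-orthogonal twist vectors. So $\dim D_X=2d$. $\blacksquare$

## 4. Closure of an Earthquake Group

We compare two closed subspaces of $C^\infty(\mathcal T)$:

- $V$, the closed linear span of the functions $\ell_c^2\circ g$, where $c\in\mathcal C$ and $g\in\mathcal E$;
- $\mathcal A$, the closed unital associative algebra generated by the functions $\ell_c\circ g$, for the same $c$ and $g$.

Clearly, $V\subset\mathcal A$. The Hamiltonian flow of $\ell_c^2\circ g$ is $g^{-1}E_c(2t)g$. It lies in $\mathcal E$ and so preserves $V$. Differentiating, we see that $V$ is a Lie algebra.

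Put $\ell:=\ell_a$ and $\partial:=\{\ell,\cdot\}$. Let $\gamma$ generate the translations along a line of $b$, and take $m,h,u$ from (2.4) with $c=a$. Put $v:=u^2$. Then $v>0$ and $\partial v=-2v$.

Fix $r>0$. Let $N_r$ be the space of compactly supported distributions on $\mathcal T$ that annihilate $V$ and are supported in $\{\ell\ge r\}$. Let $W\supset V$ be the space of smooth functions annihilated by $N_r$. It is closed and invariant under $E_a(t)$.

Moreover, $W$ is a Lie algebra. Indeed, for $\mu\in N_r$ put $\mu_f:=\mu(\{f,\cdot\})$; its support lies in that of $\mu$. For $f\in V$ we have $\mu_f\in N_r$, so $\mu(\{V,W\})=0$. Hence $\mu_f\in N_r$ for all $f\in W$, and so $\mu(\{W,W\})=0$.

Let $\mathcal D$ consist of the smooth functions on $(0,\infty)$ that vanish on $[x,\infty)$ for some $x<3r/2$. For $\varphi\in\mathcal D$, we abbreviate $\varphi\circ\ell$ to $\varphi$. Define
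$$M:=\{f\in C^\infty(\mathcal T)\mid\varphi f\in W\text{ for all }\varphi\in\mathcal D\}.$$
This space is closed, invariant under $E_a(t)$, and stable under multiplication by smooth functions of $\ell$.

**4.1. Lemma.** *$v\in M$.*

**Proof.** Write $O_k$ for a family of functions, depending on large $t$, each derivative of which is bounded on each compact set by $Ct^Ne^{-kt\ell}$ for some $C,N$. Put $h_t:=h+t\ell$ and $\psi_t:=\log u-t\ell$. By (2.4),
$$m^{-2}L_\gamma^2\circ E_a(t)=h_t^2+2h_te^{\psi_t}+O_2 .$$
The left side lies in $V$. Extracting successively the coefficients of $t^2$, $t$, and $1$ as $t\to\infty$, we find that $\ell^2,\ell h,h^2\in V$. Therefore $V$ contains functions $F_t=h_te^{\psi_t}+O_2$.

With $q:=\{h,\log u\}$, we have
$$\{h_t,h_s\}=\{\psi_t,\psi_s\}=t-s,\qquad\{h_t,\psi_s\}=q+s-t .$$
It follows that
$$\{h_te^{\psi_t},h_se^{\psi_s}\}=(t-s)\,v\,e^{-(t+s)\ell}\big((h_t-1)(h_s-1)-q\ell\big).$$
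Hence $V$ contains
$$\tfrac12\{F_{t+1},F_{t-1}\}-\tfrac14\{F_{t+2},F_{t-2}\}=3\ell^2v\,e^{-2t\ell}+O_3 .$$

Take $\mu\in N_r$, and let $\nu$ be the push-forward of $\ell^2v\mu$ under the function $y=e^{-2\ell}$. The last formula shows that $\nu(y^j)=O(e^{-3r'j})$ as $j\to\infty$, for every $r'<r$. So the Cauchy transform $\sum_j\nu(y^j)z^{-j-1}$ of $\nu$ is holomorphic for $|z|>e^{-3r}$. Up to a constant, $\nu$ is the jump of this transform across the real axis. Thus $\nu$ vanishes for $y>e^{-3r}$, that is, for $\ell<3r/2$. Testing on $\varphi/\ell^2$ gives $\mu(\varphi v)=0$ for all $\varphi\in\mathcal D$. $\blacksquare$

**4.2. Lemma.** *$M$ is an associative algebra containing $\mathcal A$.*

**Proof.** For $\varphi,\chi\in\mathcal D$, the Leibniz rule gives
$$\{\ell\varphi f_1,\chi f_2\}-\{\varphi f_1,\ell\chi f_2\}=\varphi\chi\,\partial(f_1f_2).$$
Taking $\chi=1$ on the support of $\varphi$, we obtain
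$$f_1,f_2\in M\ \Longrightarrow\ \partial(f_1f_2)\in M.\tag{4.2.1}$$
Since $\partial v^j=-2jv^j$, Lemma 4.1 and induction give $v^j\in M$ for all $j\ge1$. Polynomials without constant term are dense in $C^\infty(0,\infty)$. So $\sigma(v)\in M$ for every $\sigma\in C^\infty(0,\infty)$. In particular, $1\in M$, whence $\ell\in M$ and $\mathcal D\subset W$.

If $\partial F\in M$ and $F\circ E_a(t)\to0$ as $t\to\infty$, then
$$F=-\lim_{t\to\infty}\int_0^t(\ell\,\partial F)\circ E_a(s)\,ds\in M.\tag{4.2.2}$$
Let $f_1,f_2\in M$, and let $\sigma$ have compact support in $(0,\infty)$. Since $v\circ E_a(t)=e^{-2t\ell}v$, the function $\sigma(v)\circ E_a(t)$ vanishes on any given compact set for large $t$. By (4.2.1) and (4.2.2), $\sigma(v)f_1\in M$. Applying them again, we get $\sigma(v)f_1f_2\in M$. Letting $\sigma\to1$ shows that $f_1f_2\in M$. So $M$ is an algebra.

Let $w\in W$. We have $\varphi'\partial w=\{\varphi,w\}\in W$, and every element of $\mathcal D$ has the form $\varphi'$ with $\varphi\in\mathcal D$. So $\partial w\in M$. For $f\in M$, it follows that
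$$\varphi\{f,w\}=\{\varphi f,w\}-\varphi'f\,\partial w\in W .$$
Thus $\{M,W\}\subset M$.

Let a compactly supported distribution $\mu$ annihilate $M$, and let $c_1,\dots,c_j\in\mathcal C$. The function
$$\mu\big(\ell\circ E_{c_1}(t_1)\cdots E_{c_j}(t_j)\big)$$
is analytic on $\mathbb R^j$. Its Taylor coefficients at $0$ are values of $\mu$ on multiples of iterated brackets of $\ell$ with the $\ell_{c_i}^2$, so they vanish. By the Hahn–Banach theorem, $M$ contains the closed span $M'$ of the functions $\ell\circ g$, $g\in\mathcal E$.

The space $M'$ is $\mathcal E$-invariant. If $\ell_c\in M'$ and $c'\in\mathcal C$ crosses $c$, then $t^{-1}\ell_c\circ E_{c'}(t)$ converges to a positive multiple of $\ell_{c'}$ by (2.4), so $\ell_{c'}\in M'$. The curve $b$ crosses $a$, and every curve crosses $a$ or $b$. Hence $M'$ contains all the generators of $\mathcal A$. $\blacksquare$

**4.3. Proposition.** *$V=\mathcal A$. In particular, $\mathfrak g\subset V$.*

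**Proof.** Let $\mu$ be a compactly supported distribution annihilating $V$. Then $\mu\in N_r$ for some $r>0$. Choose $\varphi\in\mathcal D$ equal to $1$ on $(0,4r/3]$. By Lemma 4.2, $\varphi\mu$ annihilates $\mathcal A$. So $(1-\varphi)\mu$ agrees with $\mu$ on $\mathcal A\supset V$. It lies in $N_{4r/3}$, and its support is contained in that of $\mu$.

Since $\ell$ is bounded on this support, finitely many repetitions lead to the zero distribution. Hence $\mu$ annihilates $\mathcal A$, and the Hahn–Banach theorem applies. $\blacksquare$

**4.4. Theorem.** *Let $\mathcal C$ fill, and let $O$ be the open orbit. For every $k$, the set $\Omega_k$ of $k$-tuples of pairwise inequivalent points of $O$ is open and dense in $\mathcal T^k$, and $\mathcal E$ acts transitively on it.*

**Proof.** Near any point of $O$, some $2d$ functions from $\mathfrak g$ are coordinates. So the closed subset $O^k\setminus\Omega_k$ of $O^k$ is locally contained in a finite union of submanifolds of codimension $2d\ge2$. Hence $\Omega_k$ is open, dense, and connected. It is also invariant.

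Take $(X_1,\dots,X_k)\in\Omega_k$. The algebra $\mathcal A\supset\mathfrak g$ separates these points. It therefore contains squares $p_i$ that equal $1$ at $X_i$ and vanish at the other $X_j$. The functions $p_i\cdot(f-f(X_i))$, $f\in\mathfrak g$, show that the differentials of elements of $\mathcal A$ span $\bigoplus_iT^*_{X_i}\mathcal T$.

By Proposition 4.3, so do the differentials of the functions $\ell_c^2\circ g$. Their Hamiltonian flows lie in $\mathcal E$. So every orbit in $\Omega_k$ is open, and there is only one. $\blacksquare$

**4.5. Theorem.** *For a filling family $\mathcal C$, the following statements are equivalent:*

1. *$\mathcal E(\mathcal C)$ is transitive on $\mathcal T$;*
2. *$\dim D_{X_*}=2d$;*
3. *$\mathcal E(\mathcal C)$ is transitive on $k$-tuples of distinct points of $\mathcal T$, for every $k$;*
4. *$\mathcal E(\mathcal C)$ is dense in the group of all smooth symplectomorphisms of $(\mathcal T,\omega)$.*

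**Proof.** The set $\mathcal T\setminus O$ is closed and invariant. So (1) and (2) are equivalent by Lemma 3.4. Under (4), this set is invariant under all symplectomorphisms, hence empty, and (1) follows. Clearly, (3) implies (1).

Assume (1). The class of $X_*$ is a single point, because $H\in\mathfrak g$ attains its minimum only there. By transitivity, all classes are points. So (3) follows from Theorem 4.4.

Moreover, $\mathcal A$ separates points, and no nonzero tangent vector annihilates it. By Nachbin's theorem [Nac], a unital subalgebra with these two properties is dense in $C^\infty(\mathcal T)$. Thus $V=\mathcal A=C^\infty(\mathcal T)$.

Let $F$ be a finite linear combination of the functions $\ell_c^2\circ g$. By the Lie–Trotter product formula, the time-one map of $\xi_F$ is a $C^\infty$ limit of elements of $\mathcal E$ near any compact set on which it is defined. Such $F$ are dense in $C^\infty(\mathcal T)$, and flows depend continuously on their fields. So the closure of $\mathcal E$ contains the flows of all compactly supported Hamiltonians. Subdividing the time interval extends this to time-dependent Hamiltonians.

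Finally, the map $(x,y)\mapsto(\log x,xy)$ on each factor in 2.1 (1) identifies $\mathcal T$ with the standard symplectic $\mathbb R^{2d}$. Every symplectomorphism $\Phi$ of $\mathbb R^{2d}$ is the end of a smooth symplectic isotopy from the identity: translate so that $\Phi(0)=0$, pass to the linear part through $\Phi(tx)/t$, and use the connectedness of $\mathrm{Sp}_{2d}\mathbb R$. This isotopy is Hamiltonian. Cutting off its Hamiltonian, we obtain an element of the closure of $\mathcal E$ that equals $\Phi$ near a given compact set. This proves (4). $\blacksquare$

Since a transitive family necessarily fills, (1) implies (3) and (4) for every family of curves.

## 5. Two Curves and the Hyperelliptic Earthquake Group

Denote by $\mathcal{PML}$ the space of projective measured laminations. Curves are dense in it, and so are the curves that fill together with a given one.

**5.1. Theorem.** *For every curve $b$, there is an open dense set $U_b\subset\mathcal{PML}$ with the following property. For every curve $a\in U_b$, the two flows $E_a(t)$ and $E_b(t)$ generate a group that is $k$-transitive on $\mathcal T$ for all $k$ and dense in the group of symplectomorphisms.*

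**Proof.** Take a curve $a_1$ that fills together with $b$, and complete it to a pants decomposition $a_1,\dots,a_d$. Put $\lambda:=\sum s_ia_i$, where the $s_i>0$ are linearly independent over $\mathbb Q$. Such $\lambda$ are dense in $\mathcal{PML}$. By Theorem 4.5, it suffices to show that $\mathcal E(\{a,b\})$ is transitive whenever some multiple $sa$ is close enough to $\lambda$ in $\mathcal{ML}$.

Let $\mathfrak h$ be the Lie algebra generated by $\ell_\lambda$ and $\ell_b$. Let $Z\ne\mathcal T$ be the set where the rank of the fields $\xi_f$, $f\in\mathfrak h$, is less than its maximum. By the orbit theorem, $Z$ is invariant under $T_b^t$ and under $\prod T_{a_i}^{s_it}$. By Remark 2.5, it is a common zero set of Nash functions.

Let $\Delta$ be one of these functions, and let $X\in Z$. The Nash function
$$(z_1,\dots,z_d)\mapsto\Delta\Big(\prod T_{a_i}^{\log z_i}X\Big)$$
on $\mathbb R_{>0}^d$ vanishes on the curve $z_i=e^{s_it}$. No nonzero polynomial vanishes on this curve, whereas the zeros of a nonzero Nash function lie in a proper algebraic set. So the function is identically zero. Hence $Z$ is invariant under each $T_{a_i}^t$ separately. By Corollary 3.7, $Z$ is empty.

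Thus $\mathfrak h$ has constant rank $\rho$. By the constant rank theorem, through every point passes a submanifold of dimension $2d-\rho$ on which all $f\in\mathfrak h$ are constant. Applying this at the unique minimum point $Y$ of $\ell_\lambda+\ell_b$, we get $\rho=2d$.

Choose $2d$ Lie words in $\ell_\lambda,\ell_b$ whose differentials are independent on a closed ball $B$ around $Y$. Let $sa$ be close to $\lambda$. By 2.1 (3), the same words in $s\ell_a,\ell_b$ have independent differentials on $B$, and $s\ell_a+\ell_b$ has a local minimum inside $B$. The first property shows that $\mathcal E(\{a,b\})$ has an open orbit, so $a$ and $b$ fill. The second shows that the point $X_*$ for $H=s\ell_a+\ell_b$ lies in $B$. So statement (2) of Theorem 4.5 holds. $\blacksquare$

We return to the group $\mathcal E_n$. As in [ABG], it acts on representations from the right. This action commutes with conjugation, so the nonconjugacy assumption below cannot be dropped.

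**5.2. Theorem.** *Let $n\ge5$. The group $\mathcal E_n$ is $k$-transitive on $\mathcal H_n^\pm$ for all $k$, and its image is dense in the group of symplectomorphisms of $\mathcal H_n^\pm$. Moreover, for all $k$, it is transitive on $k$-tuples of pairwise nonconjugate representations in $\mathcal R^\pm H_n$.*

**Proof.** The first two assertions follow from [ABG, Theorem 4.5] and Theorem 4.5 above.

Fix pairwise nonconjugate $\varrho_1,\dots,\varrho_k\in\mathcal R^\pm H_n$ with classes $X_1,\dots,X_k$. Let $S_i\le\mathcal E_n$ be the stabilizer of $X_i$, and put $S:=\bigcap S_i$. The rule $\varrho_ig=\kappa_i(g)\varrho_i\kappa_i(g)^{-1}$ defines a homomorphism $\kappa_i:S_i\to\mathcal L$. It is onto by [ABG, Theorem 4.5]. It remains to show that $(\kappa_1,\dots,\kappa_k):S\to\mathcal L^k$ is onto.

The kernel $K_i$ of $\kappa_i$ acts nontrivially on $\mathcal H_n^\pm$. Otherwise, take $Y,Y'$ such that $X_i,Y,Y'$ are distinct. The orbit of $(\varrho_i,Y,Y')$ would project injectively to $\mathcal R^\pm H_n$, which has dimension $2d+3$. But it also projects onto an open subset of $(\mathcal H_n^\pm)^3$, which has dimension $6d>2d+3$.

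A nontrivial normal subgroup of a permutation group that is $j$-transitive for all $j$ has the same property [DMo, §7.2]. Apply this to the action of $S_i$ on $\mathcal H_n^\pm\setminus\{X_i\}$. We obtain $S_i=SK_i$, so $\kappa_i(S)=\mathcal L$.

Suppose that $S\to\mathcal L^k$ is not onto. Since $\mathcal L$ is simple and nonabelian, Goursat's lemma gives $i\ne j$ and an automorphism $\theta$ of $\mathcal L$ such that $\kappa_j=\theta\kappa_i$ on $S$. The inner automorphisms of $H_n$ are products of the $E_l(\pm1)$ [ABG, Section 4], and they lie in $S$. Evaluating on them gives $\varrho_j=\theta\varrho_i$.

Every automorphism of $\mathcal L$ is the conjugation by an isometry of $\mathbb D$ [SWa]. This isometry preserves orientation, because $\varrho_i$ and $\varrho_j$ lie in the same component. So $\varrho_i$ and $\varrho_j$ are conjugate, a contradiction. $\blacksquare$

For even $n$, let $G_n\le H_n$ be the surface group formed by the words of even length, and let $\mathcal T_n^\pm\supset\mathcal H_n^\pm$ be the components of its Teichmüller space. In [ABG, Remark 5.24], the action of $\mathcal E_n$ is extended to $\mathcal T_n^\pm$ by twisting along the curves $r_ir_{i-1}$. These curves fill. The next result shows that a filling family need not be transitive.

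**5.3. Proposition.** *For even $n\ge8$, the group $\mathcal E_n$ has exactly two orbits in $\mathcal T_n^\pm$, namely $\mathcal H_n^\pm$ and its complement.*

**Proof.** The set $\mathcal H_n^\pm$ is an orbit of dimension $2n-6<3n-12=\dim\mathcal T_n^\pm$. By Theorem 3.6, it suffices to show that every other orbit is open.

For $i<j$, a product of Dehn twists from $\mathcal E_n$ takes $r_{i+1}r_i$ to $r_jr_i$. So the twist flows along all the curves $r_jr_i$ belong to the image of $\mathcal E_n$.

Given $[\varrho]\in\mathcal T_n^\pm$, lift $\varrho(r_nr_i)$ to $x_i\in\mathrm{SL}_2\mathbb R$, with $x_n=1$. The Gram matrix of the $x_i$ for the quadratic form $\det$ on $2\times2$ matrices has off-diagonal entries $\frac12\operatorname{tr}(x_j^{-1}x_i)=\pm\cosh(L_{r_jr_i}/2)$.

Suppose that the $x_i$ span all $2\times2$ matrices. A first-order deformation preserving their Gram matrix then has the form $\dot x_i=Ax_i-x_iB$ with $A,B$ traceless. From $x_n=1$ we get $A=B$, so the deformation is trivial. Hence the $dL_{r_jr_i}$ span the cotangent space, and the orbit is open.

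Otherwise, $\operatorname{tr}(Rx_i)=0$ for some matrix $R\ne0$ and all $i$. Then $R$ is traceless and $Rx_i=x_i^{-1}R$. The kernel of $R$ is $\varrho$-invariant, so $R$ is invertible. Thus $R$ is an isometric involution of $\mathbb D$ that realizes the conjugation by $r_n$. It preserves orientation, as the hyperelliptic involution does. So $r_n\mapsto R$ extends $\varrho$ to $H_n$, and $[\varrho]\in\mathcal H_n^\pm$. $\blacksquare$

**5.4. Remark.** More generally, suppose that at some point of $\mathcal T$ a larger Fuchsian group preserves the set of lines of each curve in $\mathcal C$. Its Teichmüller space is then an invariant subset of $\mathcal T$, so transitivity fails if this subset has smaller dimension. We do not know whether this is the only obstruction for a filling family. Theorem 4.5 reduces the question, for any given family, to the rank of the brackets at the single point $X_*$.
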